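\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\stat}{stat}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\rU}{\mathrel{U}}
\newcommand{\rV}{\mathrel{V}}
\newcommand{\rS}{\mathrel{S}}

\title[Kasraoui's maj-inv theorem]{A short proof of Kasraoui's maj-inv
theorem, and a corrected classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasraoui determined the pairs of relations $U,S$ for which the
statistics $\maj'_U+\inv'_{S\setminus U}$ and $\inv'_S$ on words are
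equidistributed. We give a short proof of this theorem. Sufficiency
comes from rotating a binary word, and necessity from one identity for
a sum of squares. The classification of mahonian maj-inv statistics
that was deduced from the theorem is incomplete, already on three
letters. We prove the complete one.
\end{abstract}

\maketitle

\noindent{\bf MR Subject Classifications}: Primary 05A05; Secondary
05A15, 05A30.

\section{Introduction and main results}

\subsection{Introduction}
Let $X=\{1,\ldots,r\}$. We write $X^*$ for the set of words on $X$,
and $X^n$ for the set of words of length $n$. A \emph{relation} is a
subset $U$ of $X\times X$, and $x\rU y$ means $(x,y)\in U$. Foata and
Zeilberger \cite{FZ} attached to $U$ two statistics on words
$w=x_1\cdots x_n$:
\[
\inv'_U(w)=\sum_{1\le i<j\le n}\chi(x_i\rU x_j),\qquad
\maj'_U(w)=\sum_{i=1}^{n-1}i\,\chi(x_i\rU x_{i+1}).
\]
Here $\chi$ is $1$ on true statements and $0$ on false ones. The order
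$>$ gives the usual inversion number $\inv$ and major index $\maj$.

For $\bc=(c(1),\ldots,c(r))$, the \emph{rearrangement class} $\R(\bc)$
consists of the words in which each letter $x$ occurs $c(x)$ times. We
also write $\R(w)$ for the class containing $w$. MacMahon
\cite{Mac1,Mac2} proved that
\begin{equation}\label{eq:mac}
\sum_{w\in\R(\bc)}q^{\inv(w)}=\sum_{w\in\R(\bc)}q^{\maj(w)}
=M(\bc):=\frac{[c(1)+\cdots+c(r)]_q!}{[c(1)]_q!\cdots[c(r)]_q!},
\end{equation}
where $[n]_q!=\prod_{i=1}^n(q^i-1)/(q-1)$. A statistic with generating
function $M(\bc)$ on every $\R(\bc)$ is called \emph{mahonian}. Foata
\cite{Fo} explained the first equality by a bijection, and Foata and
Zeilberger found all the relations to which it extends.

\medskip
\noindent\textbf{Theorem A} (\cite{FZ}, in the form given by Han
\cite{Han1})\textbf{.} \emph{The statistics $\maj'_U$ and $\inv'_U$
have the same distribution on every rearrangement class exactly when
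$U$ and its complement are both transitive.}
\medskip

Kasraoui \cite{K} studied the sums $\maj'_U+\inv'_V$, which he called
\emph{maj-inv statistics}. They include the interpolations between
$\maj$ and $\inv$ due to Rawlings \cite{Raw}. His key result,
Theorem~\ref{thm:main} below, extends Theorem~A to these sums. He
proves sufficiency by adapting Foata's bijection, through a lemma of
five identities. He proves necessity by a case analysis with six tables
of values, and remarks that a computer can do this part instead
(compare \cite{Han2}).

Later work known to us treats special cases. Grady and Poznanovi\'c
\cite{GP} sharpen the necessity in Theorem~A to a single class, by
studying extremal words. For $U\cup V$ a total order, Kasraoui's result
is used and explained in \cite{DRS}, and Li and Zheng \cite{LZ} refine
it on permutations by an insertion argument.

We give a proof of the whole theorem that needs no tables, no computer
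and no outside result. We then settle the question of which maj-inv
statistics are mahonian.

\subsection{Main results}
Statements of \cite{K} are quoted and numbered as in the arXiv version
of April 2008. Total orders are strict.

\begin{defn}[\cite{K}]
A relation $S$ is a \emph{$\kappa$-extension} of $U$ if $U\subseteq S$
and, for all $x,y,z\in X$,
\begin{equation}\label{eq:kappa}
(x,y)\in U,\ (z,y)\notin U\quad\Longrightarrow\quad
(x,z)\in S,\ (z,x)\notin S.
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 1.6]{K}}]\label{thm:main}
For arbitrary relations $U$ and $S$ on $X$, the statistics
$\maj'_U+\inv'_{S\setminus U}$ and $\inv'_S$ are equidistributed on
every rearrangement class if and only if $S$ is a $\kappa$-extension
of~$U$.
\end{thm}

For $S=U$, the two conclusions in \eqref{eq:kappa} say that the
complement of $U$ and $U$ itself are transitive, so we recover
Theorem~A. Also, if $(x,y)\in U\cap V$, then $\maj'_U+\inv'_V$ takes
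the value $2$ at $xy$, whereas $\inv'_{U\cup V}\le1$ on $X^2$. This
gives the second form of the theorem.

\begin{cor}[{\cite[Theorem 1.7]{K}}]\label{cor:UV}
The statistics $\maj'_U+\inv'_V$ and $\inv'_{U\cup V}$ are
equidistributed on every rearrangement class if and only if $U$ and
$V$ are disjoint and $U\cup V$ is a $\kappa$-extension of $U$.
\end{cor}

Theorems 1.8 and 1.9 of \cite{K} assert that every mahonian maj-inv
statistic has the form $\maj'_U+\inv'_{S\setminus U}$, with $S$ a total
order and a $\kappa$-extension of $U$. This assertion is false, as
Example~\ref{ex:counter} shows. The correct statement follows.

\begin{thm}[Complete classification]\label{thm:mah}
The statistic $\maj'_U+\inv'_V$ is mahonian if and only if
\begin{itemize}
\item[(a)] $U$ is a strict partial order;
\item[(b)] $V$ is an acyclic orientation of the incomparability graph
of $U$;
\item[(c)] there are no letters $a,x,y$ with $a\rV x$, $a\rV y$ and
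$x\rU y$.
\end{itemize}
In this case the statistic determines $U$ and $V$.
\end{thm}

Condition (b) means that $V$ contains exactly one of $(x,y)$ and
$(y,x)$ whenever $x\ne y$ are incomparable in $U$, contains no other
pair, and has no directed cycle. Together, (b) and (c) say that $V$
comes from a perfect elimination ordering of the graph (see \cite{FG}).

\begin{exam}\label{ex:counter}
Let $r=3$, $U=\{(3,1)\}$ and $V=\{(1,2),(2,3)\}$. Conditions (a)--(c)
hold, so $\maj'_U+\inv'_V$ is mahonian. For instance, its values at
$123$, $132$, $213$, $231$, $312$, $321$ are $2,1,1,3,2,0$. It equals
$1$ at each of $12$, $23$ and $31$. But for $U'\subseteq S$, the value
of $\maj'_{U'}+\inv'_{S\setminus U'}$ at $xy$ is $\chi(x\rS y)$. So no
total order $S$ yields this statistic.
\end{exam}

The gap is in \cite[Lemma 4.2]{K}, where the claim that $U\cup V$ is a
total order is left to the reader. Kasraoui's list becomes exact when
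$\inv'_{U\cup V}$ is required to be mahonian too.

\begin{thm}[The case of a total order; compare
{\cite[Theorems 1.8, 1.9]{K}}]\label{thm:total}
For relations $U,V$ with union $S$, the following are equivalent.
\begin{itemize}
\item[(i)] Both $\maj'_U+\inv'_V$ and $\inv'_S$ are mahonian.
\item[(ii)] $U\cap V=\emptyset$, and $S$ is a total order and a
$\kappa$-extension of $U$.
\item[(iii)] There are a permutation $f$ of $X$ and a map
$g:X\to X\cup\{\infty\}$, with $g(y)>y$ for all $y$, such that
\[
x\rU y\iff f(x)\ge g(f(y)),\qquad
x\rV y\iff g(f(y))>f(x)>f(y).
\]
\end{itemize}
Each total order $S$ gives exactly $r!$ such statistics.
\end{thm}

In particular, the correction does not affect the statistics used in
\cite{DRS,LZ}.

Sections 2 and 3 contain the entire proof of Theorem~\ref{thm:main}.
Sections 4 and 5 prove Theorems~\ref{thm:mah} and~\ref{thm:total}.
Section 6 extends Example~\ref{ex:counter} to an infinite family.

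\section{Proof of the `if' part of Theorem~\ref{thm:main}}

The bijection below is that of Foata \cite{Fo}, in Kasraoui's version
\cite[Section 2]{K}. We only describe it differently, as a rotation,
which reduces the verification to one identity.

\subsection{Notation}
Given $U$ and $V$, put $\stat=\maj'_U+\inv'_V$. For a nonempty word
$w=x_1\cdots x_n$ and a letter $y$, the definitions give
\begin{equation}\label{eq:append}
\stat(wy)=\stat(w)+\Delta_y(w),\qquad
\Delta_y(w):=n\,\chi(x_n\rU y)+\sum_{i=1}^n\chi(x_i\rV y).
\end{equation}
Note that $\Delta_y(w)$ depends only on the class and the last letter
of $w$. In the rest of this section, $S$ is a $\kappa$-extension of $U$
and $V=S\setminus U$.

\subsection{The map $\Psi$}
Fix a letter $y$. Call $x$ \emph{high} if $x\rU y$, and \emph{low}
otherwise. A word is encoded by its subword of high letters, its
subword of low letters, and its \emph{pattern}, the binary word with
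$1$ at the high positions and $0$ at the low ones. Let $\gamma_y$ keep
both subwords and move the last digit of the pattern to the front. It
fixes the empty word $\epsilon$, and it permutes every rearrangement
class.

\begin{lem}\label{lem:rot}
For every nonempty word $w$, we have
$\inv'_S(\gamma_y(w)\,y)=\inv'_S(w)+\Delta_y(w)$.
\end{lem}

\begin{proof}
By \eqref{eq:kappa}, a high letter and a low letter contribute to
$\inv'_S$ exactly when the high one comes first. So $\gamma_y$ changes
$\inv'_S$ by the same amount as it changes the inversion number of the
pattern. Let $w=x_1\cdots x_n$ have $h$ high letters. Moving a final
$1$ to the front creates $n-h$ inversions, and moving a final $0$
destroys $h$. The change is therefore $n\,\chi(x_n\rU y)-h$. Since $S$
is the disjoint union of $U$ and $V$, appending $y$ then adds
$h+\sum_i\chi(x_i\rV y)$.
\end{proof}

Define $\Psi(\epsilon)=\epsilon$ and $\Psi(wy)=\gamma_y(\Psi(w))\,y$.
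This map preserves the last letter, and by induction on the length it
permutes every class. Hence $\Delta_y(\Psi(w))=\Delta_y(w)$ for
nonempty $w$. We claim that $\inv'_S\circ\Psi=\stat$. Both sides vanish
on words of length at most $1$. If they agree at a nonempty word $w$,
then Lemma~\ref{lem:rot} and \eqref{eq:append} give
\[
\inv'_S(\Psi(wy))=\inv'_S(\Psi(w))+\Delta_y(\Psi(w))
=\stat(w)+\Delta_y(w)=\stat(wy).
\]
So $\stat$ and $\inv'_S$ are equidistributed on every class. \qed

\section{Proof of the `only if' part of Theorem~\ref{thm:main}}

Suppose that $\stat=\maj'_U+\inv'_{S\setminus U}$ and $\inv'_S$ are
equidistributed on every class. Then they have the same sum over $X^2$
and the same sum of squares over $X^3$. We use nothing else.

\subsection{The inclusion $U\subseteq S$}
The two sums over $X^2$ are $|U\cup S|$ and $|S|$. Hence
$U\subseteq S$.

\subsection{The implication \eqref{eq:kappa}}
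We now have $\stat=\inv'_S+\maj'_U-\inv'_U$. For any letters $x,y,z$,
distinct or not, this reads
\[
\stat(xzy)=\inv'_S(xzy)+\chi(z\rU y)-\chi(x\rU y).
\]
So the words of length $3$ at which the two statistics differ fall into
disjoint pairs $\{xzy,zxy\}$, one for each triple with $(x,y)\in U$ and
$(z,y)\notin U$. If $\inv'_S$ takes the values $a,b$ at $xzy,zxy$, then
$\stat$ takes the values $a-1,b+1$. Since
\[
(a-1)^2+(b+1)^2-a^2-b^2=2(1-a+b)\quad\text{and}\quad
a-b=\chi(x\rS z)-\chi(z\rS x),
\]
we obtain
\[
0=\sum_{w\in X^3}\bigl(\stat(w)^2-\inv'_S(w)^2\bigr)
=2\sum_{\substack{(x,y)\in U\\ (z,y)\notin U}}
\bigl(1-\chi(x\rS z)+\chi(z\rS x)\bigr).
\]
Every term on the right is nonnegative, so every term is zero. That is,
$(x,z)\in S$ and $(z,x)\notin S$ for each such triple, which is
\eqref{eq:kappa}. Theorem~\ref{thm:main} is proved. \qed

\section{Mahonian maj-inv statistics}

This section proves Theorem~\ref{thm:mah}. As before,
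$\stat=\maj'_U+\inv'_V$.

\subsection{The conditions are necessary}
Let $\stat$ be mahonian. Its generating function on $\R(xx)$ is $1$, so
neither $U$ nor $V$ has a loop. For $x\ne y$, its generating function
on $\R(xy)$ is $1+q$, so
\begin{equation}\label{eq:one}
\text{exactly one of }\ x\rU y,\ \ y\rU x,\ \ x\rV y,\ \ y\rV x\
\text{ holds.}
\end{equation}
Some permutation of $X$ has $\stat=0$. In it, $x$ stands to the right
of $y$ whenever $x\rV y$. Thus $V$ is acyclic, and (b) holds.

On the rearrangements of three distinct letters, the values of $\stat$
are $0,1,1,2,2,3$. Letters violating (c) would be distinct and would
give $\stat(axy)\ge4$, so (c) holds. Finally, let $x\rU y$ and
$y\rU z$. These letters are distinct, and
\[
\stat(xyz)=3+\chi(x\rV z),\qquad
\stat(zxy)=2+\chi(z\rU x)+\chi(z\rV x).
\]
The maximum value $3$ is attained only once, so the three indicators
vanish. By \eqref{eq:one} we get $x\rU z$, which proves (a).

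Since there are no loops, $\stat(xy)=\chi(x\rU y)+\chi(x\rV y)$ and
$\stat(xyy)=\chi(x\rU y)+2\chi(x\rV y)$. Hence $\stat$ determines $U$
and $V$.

\subsection{The conditions are sufficient}
Assume (a)--(c). Following \cite[Section 3]{FZ}, we sort words by their
last letter. The resulting recurrence is solved by a sum over the
chains of $U$.

Take an indeterminate $t_x$ for each letter, and put
$p_y=\prod_{a\rV y}t_a$. A \emph{chain} is a set $C$ of letters,
possibly empty, that are pairwise comparable in $U$. Its \emph{weight}
is $\prod_{y\in C}(t_y-1)p_y$.

\begin{lem}\label{lem:chains}
The weights of all chains add up to $\prod_{x\in X}t_x$.
\end{lem}

\begin{proof}
We use induction on $|X|$, the empty alphabet being trivial. By (b),
some letter $a$ has no incoming arc of $V$. Then $p_a=1$, and the
letters $y\neq a$ incomparable with $a$ are those with $a\rV y$.
Conditions (a)--(c) still hold on $X\setminus\{a\}$. Let $C$ be a chain
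of this smaller alphabet, and let $\omega$ be its weight there.

By (c), at most one $y\in C$ has $a\rV y$. If there is one, then $C$
has weight $t_a\omega$ in $X$, and $C\cup\{a\}$ is not a chain. If
there is none, then $C$ and $C\cup\{a\}$ are chains in $X$, of weights
$\omega$ and $(t_a-1)\omega$. Either way, restoring $a$ multiplies the
contribution of $C$ by $t_a$.
\end{proof}

Let $H_y$ be the total weight of the chains that \emph{end at $y$},
meaning that they contain $y$ and that $x\rU y$ for all their other
elements $x$. Transitivity and Lemma~\ref{lem:chains} give
\begin{equation}\label{eq:H}
H_y=(t_y-1)\,p_y\Bigl(1+\sum_{x\rU y}H_x\Bigr),\qquad
\sum_{y\in X}H_y=\prod_{x\in X}t_x-1.
\end{equation}
Moreover, $H_x$ does not involve $t_y$ when $x\rU y$. Indeed, every
element $z$ of a chain ending at $x$ satisfies $z\rU y$, so $z\ne y$
and $(y,z)\notin V$.

Write $H_y(\bc)$ and $p_y(\bc)$ for the values at $t_x=q^{c(x)}$
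($x\in X$). Let $F(\bc)$ be the generating function of $\stat$ on
$\R(\bc)$, and let $F_y(\bc)$ be the part coming from words that end in
$y$. We prove by induction on $n=\sum_xc(x)$ that
\begin{equation}\label{eq:F}
F(\bc)=M(\bc)\quad\text{and}\quad
(q^n-1)F_y(\bc)=M(\bc)H_y(\bc)\ \text{ for all }y.
\end{equation}
The second identity reads $0=0$ when $c(y)=0$. This settles $n=0$,
where $F=M=1$. Let $n\ge1$ and $c(y)\ge1$, and obtain $\bc'$ from $\bc$
by lowering $c(y)$ by one. By \eqref{eq:append} (or directly, if $n=1$)
and the induction hypothesis,
\begin{align*}
F_y(\bc)&=p_y(\bc')\Bigl(F(\bc')+(q^{n-1}-1)\sum_{x\rU y}F_x(\bc')\Bigr)\\
&=M(\bc')\,p_y(\bc')\Bigl(1+\sum_{x\rU y}H_x(\bc')\Bigr).
\end{align*}
Neither $p_y$ nor these $H_x$ involve $t_y$, so we may evaluate them at
$\bc$ instead of $\bc'$. Now multiply by $q^n-1$ and use
$(q^n-1)M(\bc')=(q^{c(y)}-1)M(\bc)$. The first formula of \eqref{eq:H}
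gives the second identity of \eqref{eq:F}. Summing that identity over
$y$ gives $F(\bc)=M(\bc)$, because $\sum_yH_y(\bc)=q^n-1$. Thus $\stat$
is mahonian. \qed

\section{Proof of Theorem~\ref{thm:total}}

Theorem~\ref{thm:mah}, applied to the pair $(\emptyset,S)$, shows that
$\inv'_S$ is mahonian exactly when $S$ is a total order. The
equivalence of (i) and (ii) now follows from Corollary~\ref{cor:UV}.

For the rest we argue as in \cite[Section 6]{K}. In both (ii) and
(iii), $S$ is a total order and $V=S\setminus U$. Rename the letters by
the permutation $f$ that turns $S$ into $>$. Then $S$ is a
$\kappa$-extension of $U$ exactly when, for every $y$, each member of
$\{x:x\rU y\}$ exceeds $y$ and exceeds every nonmember. This means that
the set is $\{x:x\ge g(y)\}$ for a unique
$g(y)\in\{y+1,\ldots,r,\infty\}$, which is (iii). There are
$\prod_y(r-y+1)=r!$ choices of $g$, and they give distinct statistics
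by the last assertion of Theorem~\ref{thm:mah}. \qed

\section{Application: further mahonian statistics}

Rawlings's statistic $k$-$\maj$ is $\maj'_U+\inv'_V$, where $x\rU y$
means $x\ge y+k$ and $x\rV y$ means $y<x<y+k$. It stays mahonian when
$V$ is reversed. On permutations, this can also be deduced from the
symmetry of the chromatic quasisymmetric functions of Shareshian and
Wachs \cite{SW}.

\begin{prop}
For every integer $k\ge1$, the statistic
\[
x_1\cdots x_n\longmapsto\sum_{i=1}^{n-1}i\,\chi(x_i\ge x_{i+1}+k)
+\sum_{1\le i<j\le n}\chi(x_i<x_j<x_i+k)
\]
is mahonian on $X^*$. For $2\le k<r$, it is not among the statistics of
Theorem~\ref{thm:total}.
\end{prop}

\begin{proof}
Here $U$ is a strict partial order, and $V$ directs each incomparable
pair from its smaller letter to its larger one. This gives (a) and (b).
Two letters strictly between $a$ and $a+k$ differ by less than $k$,
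which gives (c). For $2\le k<r$, the relation $U\cup V$ contains the
cycle $(1,2)$, $(2,k+1)$, $(k+1,1)$, so it is not a total order. Since
the statistic determines $U$ and $V$, the last claim follows.
\end{proof}

\end{document}
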